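\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\sT}{T_{\infty}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\area}{\mathrm{area}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}

\title{HYPERBOLIC VOLUME AND\\ STABLE PRESENTATION LENGTH}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the volume of a finite volume hyperbolic 3-manifold is less than
$16/7$ times the stable presentation length of its fundamental group.
The constant known so far was Cooper's $\pi$, and examples of Yoshida exclude
any constant below $2V_3=2.029\ldots$.
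The optimal constant is thus determined to within 13 percent.
In particular, the stable presentation length of the figure-eight knot group,
conjectured to be $1$, lies between $0.888$ and $1$.
The proof shows that every independent cycle in the Whitehead graph of a
triangular presentation lowers Cooper's bound by a definite amount.
\end{abstract}

\section{Introduction}
\label{section:introduction}

By the rigidity theorems of Mostow and Prasad~\cite{mostow,prasad}, the volume of
a finite volume hyperbolic 3-manifold $M$ is an invariant of its fundamental group.
It is natural to ask whether this invariant measures the size of a description of the group.
For descriptions of the manifold itself, sharp estimates are available.
Let $V_3=1.0149\ldots$ be the volume of a regular ideal tetrahedron.
Straightening shows that a triangulation of $M$ has at least $\vol(M)/V_3$ tetrahedra.
The same bound holds for the stable $\Delta$-complexity $\sigma_\infty(M)$, the infimal
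number of tetrahedra per sheet in a finite covering of $M$, which was studied by
Milnor and Thurston~\cite{milnorthurston} and by Francaviglia, Frigerio and
Martelli~\cite{ffm}. Frigerio, L\"oh, Pagliantini and Sauer~\cite{flps} proved for closed $M$ that
the analogous infimum for integral fundamental cycles is exactly $\vol(M)/V_3$.

The corresponding measure for a group is the presentation length $T$ of
Delzant~\cite{delzant}, the least number of triangles in a presentation complex.
Cooper~\cite{cooper} proved that
\[
\vol(M)<\pi\cdot T(\pi_1(M))
\]
when $M$ is closed. Agol and Liu~\cite{agolliu} treated cusped manifolds in their
solution of Simon's conjecture, and Delzant and Potyagailo~\cite{dp} treated
presentations relative to elementary subgroups.
The constant in all these results is $\pi$, the area of an ideal triangle.
To our knowledge it has not been lowered since.

Yoshida~\cite{yoshida} stabilized the presentation length over finite index subgroups.
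He showed that the resulting invariant $\sT$ is comparable to the simplicial volume
on closed 3-manifolds, and he conjectured that $\sT(M)=\sigma_\infty(M)/2$ for hyperbolic $M$.
As he pointed out, this would replace $\pi$ by $2V_3$ in Cooper's inequality.
He also proved $\sT\leq 1$ for the figure-eight knot complement, so no smaller constant is possible.
For this manifold, what remains of the conjecture is the lower bound on $\sT$.

The difficulty is that a presentation complex need not embed in $M$.
For an embedded complex, one can triangulate $M$ with two tetrahedra per
triangle~\cite[Section 4]{yoshida}. In special situations a relator can be replaced by an
embedded disk, as in the work of Gabai, Haraway, Meyerhoff, Thurston and
Yarmola~\cite{ghmty} on necklaces of at most seven horoballs.
In general the triangles cross each other without any control.

We prove the following estimate, with no assumption on crossings
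(Theorem~\ref{thm:main}). Every finite volume hyperbolic 3-manifold satisfies
\[
\vol(M)\leq\Bigl(\pi-\frac67\Bigr)\sT(M)<\frac{16}{7}\,\sT(M)\leq\frac{16}{7}\,T(\pi_1(M)).
\]
Hence the optimal constant in Cooper's inequality lies between $2.029$ and $2.285$.
This removes more than three quarters of the gap between $\pi$ and $2V_3$.
We do not reach $2V_3$, and Yoshida's conjecture is not settled here.

The improvement comes from the Whitehead graph $L$ of a presentation, that is, the link
of the vertex of the presentation complex. For closed orientable $M$ and a presentation by $m$ triangles
with nontrivial generators, we show that
\[
\vol(M)\leq \pi m-\frac67\, b_1(L)
\]
(Theorem~\ref{thm:whitehead}). Poincar\'e duality forces $b_1(L)>m$.
As in~\cite{dp}, we send the vertex to infinity in the upper half-space.
The corners of the triangles then become vertical walls standing over a
straight-line drawing of $L$ in the plane. A cycle of $L$ encloses a chimney, whose upper part
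has little volume compared with the area of its walls.
It is therefore cheaper to fill this part than to apply Cooper's isoperimetric argument to it.
The main work is to obtain a fixed gain for each of $b_1(L)$ cycles at once, although the edges cross,
the cycles share edges, and the lengths are at unrelated scales.
We do this by raising a horosphere and inserting the edges in order of length, while keeping
in reserve the gain of each chimney which is still too wide to be filled.

\subsection*{Organization of the paper}

In Section~\ref{section:preliminaries}, we fix notation for presentations and recall two inequalities for plane polygons.

In Section~\ref{section:cost}, we define the cost of a subset of $\HH$ and restate Cooper's argument in these terms.

In Section~\ref{section:caps}, we estimate the gain from filling chimneys.

In Section~\ref{section:walls}, we bound the cost of the walls over an arbitrary graph drawn in the plane
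(Theorem~\ref{thm:walls}). This is the core of the proof.

In Section~\ref{section:hyperbolic}, we deduce the volume bounds, first for closed manifolds and then for cusped ones.

In Section~\ref{section:example}, we compare the result with the known upper bounds for the stable presentation length.

\section{Preliminaries for presentations and polygons}
\label{section:preliminaries}

\subsection{Presentation length}

\begin{dfn}[\cite{delzant,yoshida}]
For a finitely presentable group $G$, the \textit{presentation length} $T(G)$ is the minimum of
$\sum_i\max\{0,|r_i|-2\}$ over the presentations $\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ of $G$.
The \textit{stable presentation length} $\sT(G)$ is the infimum of $T(H)/[G:H]$ over
the finite index subgroups $H$ of $G$.
We abbreviate $T(\pi_1(M))$ and $\sT(\pi_1(M))$ to $T(M)$ and $\sT(M)$.
\end{dfn}

We call a presentation \textit{reduced triangular} if every relator has length three and no generator is trivial in the group.

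\begin{lem}
\label{lem:reduced}
A torsion-free finitely presentable group $G$ has a reduced triangular presentation with $T(G)$ relators.
\end{lem}

\begin{proof}
Subdivide the relators of an optimal presentation so that they have length at most three.
If a generator is trivial in $G$, erase it everywhere. If a relator has the form
$x^{\pm1}y^{\pm1}$ with $x\neq y$, use it to eliminate $y$.
Each operation removes a generator and lengthens no relator.
When neither applies, every relator of length at most two is freely trivial, because $G$ is torsion-free.
Delete these relators.
\end{proof}

The \textit{Whitehead graph} $L$ of a presentation is the link of the vertex in its presentation complex $P$.
For a reduced triangular presentation with $n$ generators and $m$ relators, $L$ has $2n$ vertices and $3m$ edges.
The next lemma is the usual bound on the deficiency; see Epstein~\cite{epstein}.

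\begin{lem}
\label{lem:betti}
For a reduced triangular presentation of the fundamental group of a closed orientable aspherical 3-manifold $M$,
we have $b_1(L)\geq m+1$.
\end{lem}

\begin{proof}
Since $M$ is aspherical, $b_1(P)=b_1(M)$ and $b_2(P)\geq b_2(M)$. Poincar\'e duality gives
$1-n+m=\chi(P)\geq1$. Thus $m\geq n$ and $b_1(L)\geq 3m-2n+1\geq m+1$.
\end{proof}

\subsection{Polygons}

A \textit{polygon} is a bounded simply connected domain $F\subset\C$ whose boundary is a finite union of segments.
Slits are allowed. A slit has two sides, and both count in the perimeter $p(F)$.
We write $A(F)$ for the Euclidean area.

Let $a(r)$ be the area of $\{z\in F\mid\dist(z,\partial F)<r\}$.
A theorem of Sz.-Nagy~\cite[Satz 1]{nagy}, applied to $\C\setminus F$, says that $a(r)+\pi r^2$
is concave for $r$ below the inradius of $F$. Since $a(0)=0$ and $a'(0)=p(F)$, it follows that
\begin{equation}
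\label{eq:nagy}
a(r)\leq p(F)\,r\qquad\text{for all } r>0.
\end{equation}

We also need isoperimetric inequalities which take a straight side into account.
A finite family of polygons \textit{has a base of length $s$} if their boundaries contain
pieces of sides, of total length $s$, with a common outer unit normal. We allow $s=0$.

\begin{lem}
\label{lem:wulff}
Suppose that a finite family of polygons has total perimeter $p$, total area $A$ and a base of length $s$.
Then $p\geq 2s$, and
\[
A\leq\frac{p^2}{4\pi},\qquad
A\leq\frac{3}{14}\Bigl(p-\frac65s\Bigr)^2,\qquad
A\leq\frac1{10}\Bigl(p-\frac12s\Bigr)^2 .
\]
\end{lem}

\begin{proof}
Let $K$ be a plane convex body with support function $h_K$.
Wulff's inequality, a consequence of the Brunn--Minkowski inequality (see~\cite{gardner}), states that
\[
\int_{\partial F}h_K(\nu)\geq2\sqrt{A(K)A(F)},
\]
where $\nu$ is the outer unit normal. Slits only increase the left side, since $h_K(\nu)+h_K(-\nu)\geq0$.
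Let $\nu_0$ be the normal of the base. For $0<\theta\leq\pi$ take
$K=\{z\mid |z|\leq1,\ \langle z,\nu_0\rangle\leq-\cos\theta\}$.
Then $h_K\leq1$, $h_K(\nu_0)=-\cos\theta$ and $A(K)=\theta-\sin\theta\cos\theta$.
Summing over the family and using subadditivity of the square root, we get
\[
p-(1+\cos\theta)s\geq\sqrt{4(\theta-\sin\theta\cos\theta)A}.
\]
Letting $\theta\to0$ gives $p\geq2s$. The other three inequalities come from
$\cos\theta=-1$, $1/5$ and $-1/2$. The corresponding values of $4(\theta-\sin\theta\cos\theta)$ are
$4\pi$, $4.69\ldots>14/3$ and $10.10\ldots>10$.
\end{proof}

Let $Y\subset\C$ be a finite union of segments. The components of $\C\setminus Y$ are its \textit{faces}.
The \textit{filling} $\widehat D$ of a bounded face $D$ is the complement of the unbounded component of $\C\setminus D$.
It is a polygon, and $\widehat D\setminus D$ is compact.

\section{Definition of cost}
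\label{section:cost}

We use the upper half-space $\HH=\C\times(0,\infty)$, with coordinates $(z,h)$.
All the subsets of $\HH$ which we construct are closed and semialgebraic, so their boundaries consist of finitely many smooth pieces.

\begin{dfn}
The \textit{cost} of a closed semialgebraic set $U\subset\HH$ is
\[
J(U)=\vol(U)+\frac12\area(\partial U).
\]
Here a piece of $\partial U$ is counted once for each of its sides which faces $\HH\setminus U$.
\end{dfn}

The cost is invariant under isometries, and the cost of a surface is its ordinary area.
If $U$ is compact and $N_\delta(U)$ is its $\delta$-neighborhood, then $\area(\partial U)$, counted as above, is the limit of
$\vol(N_\delta(U)\setminus U)/\delta$ as $\delta\to0$.

The following proposition is Cooper's argument~\cite{cooper}, in a form which allows solid pieces as well as triangles.

\begin{prop}
\label{prop:cooper}
Let $M$ be a closed hyperbolic 3-manifold, $P$ a finite connected 2-complex, and $f\colon P\to M$ a map inducing an isomorphism of fundamental groups.
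If the images in $M$ of compact semialgebraic sets $U_1,\dots,U_k\subset\HH$ cover $f(P)$, then
\[
\vol(M)\leq J(U_1)+\dots+J(U_k).
\]
\end{prop}

\begin{proof}
Let $\tilde f\colon\widetilde P\to\HH$ be a lift of $f$. We first show that the components of
$\HH\setminus\tilde f(\widetilde P)$ are bounded.
Lift a triangulation of $M$ to $\HH$. Since $\widetilde P$ is simply connected, there is an equivariant map
from the 2-skeleton to $\widetilde P$. Its composition with $\tilde f$ extends to an equivariant map $g\colon\HH\to\HH$.
This map is at bounded distance from the identity, so it is proper of degree one.
For $x\notin\tilde f(\widetilde P)$, the winding numbers about $x$ of the spheres $g(\partial\tau)$,
over all tetrahedra $\tau$, therefore sum to one.
One of these spheres separates $x$ from infinity, and it lies in $\tilde f(\widetilde P)$.

Let $Z\subset M$ be the union of the images of the $U_i$.
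It follows that each component of $M\setminus Z$ is isometric to a bounded open subset of $\HH$.
The vector field $X=-\frac h2\,\partial_h$ has norm $1/2$ and divergence $1$. Hence
\[
\int u=-\int\langle X,\nabla u\rangle\leq\frac12\int|\nabla u|
\]
for every compactly supported Lipschitz function $u$ on $\HH$.
Apply this to $u=\min\{1,\dist(\cdot,Z)/\delta\}$ on each component of $M\setminus Z$. We obtain
\[
\vol(M)=\int_M(1-u)+\int_Mu
\leq\sum_i\Bigl(\vol(N_\delta(U_i))+\frac{\vol(N_\delta(U_i)\setminus U_i)}{2\delta}\Bigr).
\]
Now let $\delta\to0$.
\end{proof}

\section{Caps over polygons}
\label{section:caps}

Throughout the rest of the paper we put $c=6/7$ and
\[
S_0(p,A)=\frac p2-A,\qquad S_1(p,A)=\frac{22p-36A}{49}.
\]
For a polygon $F$ we write $S(F)=\max_{i=0,1}S_i(p(F),A(F))$.
The two functions bound from below the gain from closing a chimney by a flat cap and by a bevelled cap.

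\begin{lem}
\label{lem:cap}
Let $D$ be a bounded face of a finite union $Y$ of segments.
Suppose that a set $U$ of finite cost contains $Y\times[1,\infty)$ and is disjoint from $D\times(0,\infty)$.
Then one can add to $U$ a subset of $D\times[1,\infty)$ containing $D\times[7/6,\infty)$,
so that the cost decreases by at least $S(\widehat D)$.
\end{lem}

\begin{proof}
Write $p=p(\widehat D)$ and $A=A(\widehat D)$. Let $\rho$ be a Lipschitz semialgebraic function on the closure of $\widehat D$
with $1\leq\rho\leq7/6$ and $\rho=1$ on $\partial\widehat D$.
Add the set $\{(z,h)\mid z\in D,\ h\geq\rho(z)\}$ to $U$. The result is closed.
The inner sides of $\partial\widehat D\times[1,\infty)$, of total area $p$, no longer face the complement.
The only new boundary is the graph of $\rho$ over $D$. Thus the cost decreases by at least
\begin{equation}
\label{eq:gain}
\frac p2-\int_{\widehat D}\frac{1+\sqrt{1+|\nabla\rho|^2}}{2\rho^2},
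\end{equation}
where the gradient and the integral are Euclidean. For $\rho=1$ this equals $S_0(p,A)$.

Next let $r(z)=\dist(z,\partial\widehat D)$ and $\rho=\min\{1+\frac43r,\frac76\}$.
The integrand in \eqref{eq:gain} is almost everywhere $\frac{36}{49}+\phi(r)$, where
\[
\phi(r)=\frac{4}{3(1+\frac43r)^2}-\frac{36}{49}\quad\text{for } r<\frac18,
\qquad \phi(r)=0\quad\text{for } r\geq\frac18 .
\]
The function $\phi$ is nonnegative and nonincreasing. So \eqref{eq:nagy} implies
\[
\int_{\widehat D}\phi(r(z))\leq p\int_0^{1/8}\phi(r)\,dr
=p\Bigl(\frac17-\frac9{98}\Bigr)=\frac5{98}\,p .
\]
Hence \eqref{eq:gain} is at least $\frac p2-\frac5{98}p-\frac{36}{49}A=S_1(p,A)$.
We use the better of the two functions $\rho$.
\end{proof}

We call this operation \textit{capping $D$ at height $1$}. Capping at any other height is defined by conjugating with a dilation.
Since $A\leq p^2/4\pi$ and $9/\pi<23/8$, a family of polygons with total perimeter $p$ and total area $A$ satisfies
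\begin{equation}
\label{eq:round}
49\,S_1(p,A)\geq22p-\frac{23}8p^2 .
\end{equation}
In particular, $S(F)\geq c$ if $p(F)=4$.
A polygon with larger perimeter yields the gain $c$ when it is capped at height $p(F)/4$.
Accordingly we define the \textit{value} of a polygon by
\[
w(F)=\begin{cases}S(F)&\text{if } p(F)<4,\\ c&\text{if } p(F)\geq4.\end{cases}
\]

\begin{lem}
\label{lem:value}
Suppose that a finite family $\mathcal F$ of polygons has total perimeter $p$ and a base of length $s\leq1$. Then
\[
\sum_{F\in\mathcal F}w(F)\geq cs+c(1-s)\min\Bigl\{1,\frac{p-2s}{4-2s}\Bigr\}.
\]
\end{lem}

\begin{proof}
Let $A$ be the total area. Assume first that $p<4$.
Since $S_0$ and $S_1$ are linear, the left side is at least $S_i(p,A)$ for $i=0,1$.

Suppose that $p\geq4s$. As $(p-2s)/(4-2s)\leq p/4$, the right side is at most
\[
c\Bigl(1-(1-s)\Bigl(1-\frac p4\Bigr)\Bigr)
\leq c\Bigl(1-\Bigl(1-\frac p4\Bigr)^2\Bigr)
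=\frac1{49}\Bigl(21p-\frac{21}8p^2\Bigr).
\]
By \eqref{eq:round}, $S_1(p,A)$ exceeds this by at least $p(1-p/4)/49\geq0$.

Suppose that $p<4s$. Put $y=p/s\in[2,4)$ and $B=A/s^2$. Lemma~\ref{lem:wulff} gives
\[
S_0(y,B)\geq\frac y2-\frac3{14}\Bigl(y-\frac65\Bigr)^2,\qquad
49\,S_1(y,B)\geq22y-\frac{18}5\Bigl(y-\frac12\Bigr)^2 .
\]
Both right sides are concave in $y$. The first equals $151/175$ at $y=2$ and $4817/5600$ at $y=11/4$,
and both numbers exceed $c$. The second equals $42.275$ at $y=11/4$ and $43.9$ at $y=4$,
and both numbers exceed $49c=42$.
Hence $S_i(y,B)\geq c$ for some $i$.
Write $S_i(y,B)=\alpha y-\beta B$, and note that $\alpha\geq c/2$ in both cases. Then
\[
S_i(p,A)=\alpha p-s^2\beta B\geq\alpha p-s^2(\alpha y-c)=cs+(1-s)(\alpha p-cs).
\]
The assertion follows from
\[
\alpha p-cs\geq\frac c2(p-2s)\geq c\,\frac{p-2s}{4-2s}.
\]

Finally assume that $p\geq4$. The case already proved, with $s=0$, shows that
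$w(F)\geq c\min\{1,p(F)/4\}$ for every polygon $F$. Thus the sum is at least $c$.
\end{proof}

\section{Cost of the walls over a graph}
\label{section:walls}

A \textit{drawing} of a finite graph $L$ is a map $L\to\C$ which sends each edge linearly onto a segment of positive length.
The segments may cross or overlap, and distinct vertices may have the same image.
The \textit{wall} over a segment $e$ of Euclidean length $|e|$ is $e\times[\,|e|,\infty)$. Its hyperbolic area is $1$.

\begin{thm}
\label{thm:walls}
Given a drawing of a graph $L$ with $N$ edges, there is a closed semialgebraic set $U$ containing the walls over all the edges such that
\[
J(U)\leq N-\frac67\,b_1(L).
\]
Moreover, $U\subset B\times[h_0,\infty)$ for some closed disk $B\subset\C$ and some $h_0>0$.
\end{thm}

We build $U$ step by step. A \textit{stage} consists of a height $h>0$, a finite union $Y\subset\C$ of segments,
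a closed semialgebraic set $U$ of finite cost, and a division of the faces of $Y$ into \textit{open} and \textit{capped} faces,
subject to the following conditions:
\begin{itemize}
\item $U$ contains $Y\times[h,\infty)$.
\item If $D$ is capped, $U$ contains $D\times[7h/6,\infty)$.
\item If $D$ is open, $U$ is disjoint from $D\times(0,\infty)$.
\item The unbounded face is open, and $p(\widehat D)\geq4h$ for every bounded open face $D$.
\end{itemize}
The \textit{potential} of a stage is
\[
\Phi=J(U)-c\cdot\#\{\text{bounded open faces}\}.
\]

\begin{lem}
\label{lem:raise}
The height of a stage can be raised to any $h'\geq h$, keeping $Y$ and enlarging $U$, without increasing $\Phi$.
\end{lem}

\begin{proof}
Cap each bounded open face $D$ with $p(\widehat D)<4h'$ at the height $p(\widehat D)/4$, which lies in $[h,h')$.
After rescaling this height to $1$, the perimeter is $4$.
By Lemma~\ref{lem:cap} and \eqref{eq:round}, each cap lowers the cost by at least $c$.
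The four conditions now hold for $h'$.
\end{proof}

A segment $I$ is a \textit{cross-cut} of $Y$ if its endpoints lie in the same component $K$ of $Y$ and its interior is disjoint from $K$.
A cross-cut may meet the other components of $Y$.

\begin{lem}
\label{lem:insert}
Given a stage and a segment $I$ with $|I|\leq h$, one can replace $Y$ by $Y\cup I$, keeping $h$ and enlarging $U$,
so that $\Phi$ increases by at most $|I|/h$.
If $I$ is a cross-cut, the increase is at most $|I|/(7h)$.
\end{lem}

\begin{proof}
By a dilation we may assume that $h=1$. For an open face $D$ of $Y$, let $s_D$ be the length of $I\cap D$.
Add $I\times[1,\infty)$ to $U$. Nothing is added over $Y$.
Over a capped face, only heights between $1$ and $7/6$ are involved, and they contribute area at most $1/7$ per unit length.
So the cost increases by at most
\[
\sum_Ds_D+\frac17\Bigl(|I|-\sum_Ds_D\Bigr)=\frac{|I|}7+\sum_Dcs_D ,
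\]
where $D$ runs over the open faces of $Y$.

We refer to the faces of $Y\cup I$ as new faces. A new face inside a capped face is declared capped.
A new face $F$ inside an open face is capped at height $1$ if it is bounded and $p(\widehat F)<4$, and is declared open otherwise.
This defines a stage.
Put $w(F)=w(\widehat F)$ for bounded $F$, and $w(F)=c$ for the unbounded new face.
A bounded new face $F$ inside an open face contributes at most $-w(F)$ to $\Phi$, either through its cap or through the count of open faces.
Hence $\Phi$ increases by at most
\[
\frac{|I|}7+\sum_D(cs_D-g_D),\qquad\text{where}\quad g_D=\sum_{F\subset D}w(F)-c .
\]
It suffices to show that $g_D\geq0$ in general, and that $g_D\geq cs_D$ if $I$ is a cross-cut.
Fix an open face $D$ and write $s=s_D$. If $I$ misses $D$, then $g_D=s=0$. So assume that $I$ meets $D$.

When $I$ is a cross-cut, we close it up by an arc in $K$ to a Jordan curve $\gamma\subset Y\cup I$.
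Let $\mathcal F'$ and $\mathcal F''$ be the families of new faces in $D$ lying inside and outside $\gamma$, respectively.
The inside of $\gamma$ lies on the same side of $I$ along the whole of $I$, and it contains the filling of each member of $\mathcal F'$.
Therefore these fillings have a base of length $s$, namely one side of $I\cap D$.

\medskip
\noindent\textit{Case 1: $D$ is unbounded, or $D$ is bounded and $I\subset\widehat D$.}
If $D$ is unbounded, let $F_0$ be the unbounded new face.
Otherwise $(\widehat D\setminus D)\cup I$ is a compact subset of $\widehat D$, so some new face $F_0\subset D$ has filling $\widehat D$.
In both situations $w(F_0)=c$. All values are nonnegative by Lemma~\ref{lem:value}, so $g_D\geq0$.
If $I$ is a cross-cut, then $F_0\notin\mathcal F'$, since $F_0$ is unbounded or its filling contains $I$.
Lemma~\ref{lem:value}, applied to the fillings of $\mathcal F'$, gives $g_D\geq cs$.

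\medskip
\noindent\textit{Case 2: $D$ is bounded and $I\not\subset\widehat D$.}
The set $(\C\setminus\widehat D)\cup I$ is connected, unbounded, and disjoint from every new face $F\subset D$.
Hence it is disjoint from $\widehat F$.
It follows that the inner sides of $\partial\widehat D$ and both sides of $I\cap D$ all count in the perimeters of the fillings. Thus
\begin{equation}
\label{eq:perimeter}
\sum_{F\subset D}p(\widehat F)\geq p(\widehat D)+2s\geq4+2s .
\end{equation}
Lemma~\ref{lem:value}, with a base of length zero, gives $g_D\geq0$.

Suppose that $I$ is a cross-cut. The fillings of $\mathcal F''$ now also have a base of length $s$, namely the other side of $I\cap D$.
Let $p'$ and $p''$ be the total perimeters of the fillings of $\mathcal F'$ and $\mathcal F''$.
The numbers $(p'-2s)/(4-2s)$ and $(p''-2s)/(4-2s)$ are nonnegative by Lemma~\ref{lem:wulff},
and their sum is at least $1$ by \eqref{eq:perimeter}.
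Applying Lemma~\ref{lem:value} to both families, we obtain
\[
\sum_{F\subset D}w(F)\geq2cs+c(1-s)=c+cs .
\]
Hence $g_D\geq cs$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:walls}]
Order the edges so that the corresponding segments satisfy $|e_1|\leq\dots\leq|e_N|$.
Call an edge \textit{closing} if its endpoints are joined in $L$ by a path of earlier edges.
The remaining edges form a spanning forest, so exactly $b_1(L)$ edges are closing.

Start at height $h_0=|e_1|$ with $Y$ and $U$ empty, so that $\Phi=0$.
For $j=1,\dots,N$, raise the height to $|e_j|$ by Lemma~\ref{lem:raise}, and then insert $e_j$ as follows.

If the edge is not closing, apply Lemma~\ref{lem:insert} to $I=e_j$. This increases $\Phi$ by at most $1$.

If the edge is closing, the endpoints of $e_j$ lie in one component $K$ of $Y$.
As long as $e_j\not\subset K$, take the closure $I$ of a component of $e_j\setminus K$. It is a cross-cut.
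Insert it by Lemma~\ref{lem:insert}, and replace $K$ by the component of the new $Y$ containing it.
The endpoints of these cross-cuts belong to a finite set determined by the drawing, so the process stops.
The cross-cuts have disjoint interiors in $e_j$, so $\Phi$ increases by at most $1/7$ in total.

In either case $Y$ now contains $e_j$, and hence $U$ contains the wall over $e_j$.
After the last edge, raise the height until no bounded open face remains. Then
\[
J(U)=\Phi\leq(N-b_1(L))+\frac17\,b_1(L).
\]
Everything which was added lies over the convex hull of the drawing, at height at least $h_0$.
\end{proof}

\section{Volume bounds for hyperbolic 3-manifolds}
\label{section:hyperbolic}

We begin with a single presentation of a closed manifold group.

\begin{thm}
\label{thm:whitehead}
Let $M$ be a closed orientable hyperbolic 3-manifold.
If a reduced triangular presentation of $\pi_1(M)$ has $m$ relators and Whitehead graph $L$, then
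\[
\vol(M)\leq\pi m-\frac67\,b_1(L).
\]
In particular, $\vol(M)\leq(\pi-\frac67)\,T(M)-\frac67$.
\end{thm}

\begin{proof}
Write $M=\HH/\Gamma$. Only countably many points at infinity are fixed by nontrivial elements of $\Gamma$,
so we may assume that $\infty$ has trivial stabilizer.
Let $P$ be the presentation complex. Identify the vertices of $\widetilde P$ with the elements of $\Gamma$,
and assign the point $\gamma(\infty)$ to the vertex $\gamma$.
Since the generators are nontrivial, each triangle of $\widetilde P$ determines an ideal triangle with three distinct vertices.

An ideal triangle contains three horocyclic sectors of area $1$, one at each vertex, with disjoint interiors.
The closure of their complement is compact and has area $\pi-3$.
Let $\Delta_1,\dots,\Delta_m$ be these central regions for one lift of each triangle of $P$.
In the triangle with vertices $\infty,z,z'$, the sector at $\infty$ is the wall over the segment $[z,z']$.

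The link of the vertex $1$ in $\widetilde P$ is $L$.
We obtain a drawing of $L$ by placing the vertex which corresponds to an edge from $1$ to $\gamma$ at the point $\gamma(\infty)\in\C$.
Every sector is a $\Gamma$-translate of one of the $3m$ walls of this drawing.
Take $U$ and $B$ from Theorem~\ref{thm:walls}. For $H$ larger than all the edge lengths of the drawing, put
\[
U_H=(U\cap\{h\leq H\})\cup(B\times\{H\}).
\]
This set is compact, and $J(U_H)\leq J(U)+A(B)/H^2$.

We define an equivariant map $\widetilde P\to\HH$.
A small closed neighborhood of the vertex $1$ is a cone on $L$.
Map its base to the drawing of $L$ at height $H$, and extend over the cone within the disk $B\times\{H\}$.
Extend equivariantly to the neighborhoods of the other vertices, and map the remaining parts of the edges to geodesic segments.
The remaining part of each triangle is a hexagon. Map it onto the corresponding ideal triangle, truncated in its three sectors.

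The induced map $P\to M$ is an isomorphism on fundamental groups.
Every edge of $P$ lies in a triangle, because $\Gamma$ has no infinite cyclic free factor.
So the image is covered by the images of $U_H,\Delta_1,\dots,\Delta_m$.
Proposition~\ref{prop:cooper} yields
\[
\vol(M)\leq(\pi-3)m+3m-\frac67\,b_1(L)+\frac{A(B)}{H^2}.
\]
Letting $H\to\infty$ proves the first inequality. The second follows from Lemmas~\ref{lem:reduced} and~\ref{lem:betti}.
\end{proof}

\begin{thm}
\label{thm:main}
Every finite volume hyperbolic 3-manifold $M$ satisfies
\[
\vol(M)\leq\Bigl(\pi-\frac67\Bigr)\sT(M)<\frac{16}7\,\sT(M).
\]
\end{thm}

\begin{proof}
Put $C=\pi-6/7$. We have $C<16/7$ because $\pi<22/7$.
It suffices to show that $\vol(M)\leq C\cdot T(M)$ for every $M$, since this can then be applied to all finite coverings.
Lifting a presentation complex shows that a double covering has presentation length at most $2T(M)$.
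Thus we may assume that $M$ is orientable. By Theorem~\ref{thm:whitehead}, only the cusped case remains.

Let $P$ be the presentation complex of a reduced triangular presentation of $\Gamma=\pi_1(M)$ with $T(M)$ relators.
Let $\Pi_1,\dots,\Pi_k\cong\Z^2$ represent the cusp subgroups.
Choose a primitive element $\mu_i\in\Pi_i$, and let $\ell_i$ be its word length.
Let $\Gamma_q$ be the quotient of $\Gamma$ by the normal closure of $\mu_1^q,\dots,\mu_k^q$.
By Thurston's hyperbolic Dehn surgery theorem (\cite[Chapters 5 and 6]{thurston}, \cite{nz}), for large $q$ the group $\Gamma_q$
is the fundamental group of a closed orientable hyperbolic orbifold $O_q$, the image of each $\Pi_i$ in it is infinite,
and $\vol(O_q)\to\vol(M)$ as $q\to\infty$.

Fix such a $q$ and a number $R>0$. By Selberg's lemma and residual finiteness, $\Gamma_q$ has a torsion-free normal subgroup $\Lambda$
of finite index $d$ such that the image of each $\Pi_i$ in $\Gamma_q/\Lambda$ has order at least $R$.
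Let $\Gamma'$ be the preimage of $\Lambda$ in $\Gamma$.
The kernel of $\Gamma'\to\Lambda$ is generated by the $\Gamma$-conjugates of the elements $\mu_i^q$.
Since $\Pi_i$ centralizes $\mu_i$, the conjugates of $\mu_i^q$ fall into at most $[\Gamma:\Gamma'\Pi_i]\leq d/R$ conjugacy classes of $\Gamma'$.
Each class is represented by a closed edge path of length $q\ell_i$ in the covering of $P$ corresponding to $\Gamma'$.
Attaching disks along these paths and collapsing a maximal tree, we find
\[
T(\Lambda)\leq d\cdot T(M)+\frac dR\,q(\ell_1+\dots+\ell_k).
\]
Theorem~\ref{thm:whitehead} applies to $\HH/\Lambda$ and gives $d\cdot\vol(O_q)\leq C\cdot T(\Lambda)$.
Divide by $d$, let $R\to\infty$, and then let $q\to\infty$.
\end{proof}

\begin{cor}
\label{cor:simplicial}
For every closed 3-manifold $M$, the simplicial volume $\|M\|$ satisfies
\[
\sT(M)\geq\frac{V_3}{\pi-6/7}\,\|M\|\geq0.444\,\|M\|.
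\]
\end{cor}

\begin{proof}
Both $\sT(M)$ and $\|M\|$ are multiplicative under finite coverings, so we may assume that $M$ is orientable.
Let $N_1,\dots,N_k$ be the hyperbolic pieces of its geometric decomposition.
Then $\sT(M)=\sum_i\sT(N_i)$ by \cite[Section 5]{yoshida}, and $V_3\|M\|=\sum_i\vol(N_i)$ by \cite{gromov,soma}.
Apply Theorem~\ref{thm:main} to each piece.
\end{proof}

\section{Examples of two-sided estimates}
\label{section:example}

Yoshida~\cite[Section 6]{yoshida} proved the upper bounds in the last column of the following table.
The two middle columns show the lower bounds for $\sT$ given by Cooper's inequality and by Theorem~\ref{thm:main}, rounded down.

\begin{center}
\begin{tabular}{lcccc}
\hline
Manifold & Volume & Cooper & Theorem~\ref{thm:main} & Upper bound\\
\hline
Figure-eight knot & $2.0298\ldots$ & $0.646$ & $0.888$ & $1$\\
Whitehead link & $3.6638\ldots$ & $1.166$ & $1.603$ & $2$\\
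Magic manifold & $5.3334\ldots$ & $1.697$ & $2.334$ & $3$\\
\hline
\end{tabular}
\end{center}

The first row locates the optimal constant.

\begin{cor}
\label{cor:optimal}
Let $C_0$ be the least constant such that $\vol(M)\leq C_0\cdot T(M)$ for all finite volume hyperbolic 3-manifolds. Then
\[
2.029<2V_3\leq C_0\leq\pi-\frac67<2.285 .
\]
If $M$ is commensurable with the figure-eight knot complement, then
\[
0.444\,\sigma_\infty(M)\leq\sT(M)\leq\frac12\,\sigma_\infty(M).
\]
\end{cor}

\begin{proof}
Passing to finite coverings gives $\vol(M)\leq C_0\cdot\sT(M)$.
The figure-eight knot complement has volume $2V_3$, and it has $\sigma_\infty=2$ and $\sT\leq1$ by \cite[Section 6]{yoshida}.
Hence $C_0\geq2V_3$, and the upper bound on $C_0$ is Theorem~\ref{thm:main}.
The second assertion holds for this manifold by Theorem~\ref{thm:main} and the bound $\sT\leq 1$.
It extends to the commensurability class because $\sigma_\infty$ and $\sT$ are multiplicative under finite coverings.
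\end{proof}

The estimate is also strong enough to show that an explicit presentation complex is minimal.
In \cite[Section 6.2.1]{yoshida}, Yoshida considers a link complement $M_{1,1}$ made of twelve regular ideal tetrahedra,
and he finds a presentation complex with six triangles relative to three of its four cusp subgroups.
By \cite[Theorem 4.2]{yoshida}, the stable presentation length of a residually finite group is unchanged when it is taken
relative to free abelian subgroups of rank at least two.
So any such relative presentation complex has at least
\[
\sT(M_{1,1})\geq\frac{12V_3}{\pi-6/7}>5.3
\]
triangles. The relative presentation length is therefore exactly $6$, whereas the constant $\pi$ gives only the lower bound $4$.

\end{document}
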